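\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQb}{\bar{\QQ}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gt}{\tilde{\Gamma}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\Bt}{\tilde{B}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
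\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Fields of definition of unpolarized varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the possible fields of definition of a smooth projective variety with given field of moduli, when no polarization is fixed. For every nonconstant polynomial $f$ over a field $k$ of characteristic $0$ we construct a surface with field of moduli $k$ whose fields of definition are precisely those in which $f$ has a root. In higher dimension the same holds for separable $f$ over any field, and over finite fields this exhausts all possibilities. We also give abelian surfaces and K3 surfaces with field of moduli $\QQ$ that have no model over any solvable extension of $\QQ$.
\end{abstract}

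\maketitle

\section*{Introduction}

Let $k$ be a field with separable closure $k^s$ and absolute Galois group $\Gamma_k$. A variety $X$ over $k^s$ has \emph{field of moduli} $k$ if it is isomorphic to all its conjugates under $\Gamma_k$. An intermediate field $k\subset k'\subset k^s$ is a \emph{field of definition} if $X$ has a model over $k'$. It has long been known that $k$ need not be a field of definition, see \cite{Shimura}. One is thus led to ask what the set of fields of definition can look like.

For curves of genus at least $2$ and for polarized abelian varieties, the question is governed by an extension of $\Gamma_k$ by a finite group, see \cite{DebDou}, \cite{DebEms}, \cite{BreVis}. This has strong consequences. Over a finite field, the field of moduli is always a field of definition. Over a number field, some cyclotomic extension of it is one. Moreover, the field of moduli is the intersection of all fields of definition \cite{Koizumi}. Conversely, Bragg and Lieblich \cite{BraLie} have shown that every finite \'etale gerbe occurs as the gerbe of models of a curve.

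A variety of dimension at least $2$ need not carry a distinguished polarization, and here much less is known. There are results for singular K3 surfaces \cite{Laface} and for del Pezzo surfaces \cite{Yang}; the introduction of \cite{Yang} describes the problem for surfaces as mostly open. In this paper we show that all three statements of the preceding paragraph fail for unpolarized varieties, and that any condition which can be read off from a finite Galois extension can occur as the condition for descent.

\vspace{2ex}
To be precise, let $f\in k[x]$ be a nonconstant separable polynomial. We construct a smooth projective variety $X$ with field of moduli $k$ such that, for all intermediate fields $k'$,
\begin{equation}\label{introeq}\tag{$*$}
 k'\text{ is a field of definition of }X
 \quad\Longleftrightarrow\quad f\text{ has a root in }k'.
\end{equation}
If $k$ has characteristic $0$, we can take for $X$ a surface (Theorem \ref{surfthm}), which is the smallest possible dimension. Over an arbitrary field we obtain varieties of larger dimension (Theorem \ref{anythm}); we do not know whether surfaces suffice in positive characteristic. Over a finite field we prove the converse as well: every smooth projective variety satisfies \eqref{introeq} for some $f$ (Theorem \ref{finitethm}).

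For instance, let $k=\QQ$. With $f=x^5-x-1$ we get a surface which has no solvable field of definition. With $f=(x^2-2)(x^3-2)$ we get one which has models over fields of degree $2$ and $3$, but none over $\QQ$. If $f$ is the minimal polynomial of a primitive element of a Galois extension $L/\QQ$, then $L$ is the smallest field of definition of $X$. This last phenomenon occurs even for abelian varieties (Theorem \ref{abthm}). The simplest example without a solvable field of definition is the quotient of $E\times E$ by a cyclic group of order $7$, where $E$ is the elliptic curve $y^2+y=x^3-x$ (Example \ref{surfexa}).

The mechanism is the same in all cases. The group of isomorphisms between $X$ and its conjugates is an extension of $\Gamma_k$ by an infinite discrete group, and a model of $X$ gives rise to a finite subgroup of a discrete quotient of this extension. Such finite subgroups can be controlled by congruence conditions, and these can be imposed geometrically.

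We use several known techniques. The device of cutting down an infinite automorphism group by blowing up is taken from the work of Lesieutre \cite{Lesieutre} and Dinh and Oguiso \cite{DinOgu} on real forms. Twisted Godeaux--Serre varieties were studied by Rungtanapirom \cite{Rung}. The use of Hilbert irreducibility to find members of a Lefschetz pencil with generic monodromy goes back to Terasoma \cite{Terasoma} and Serre \cite{SerreMW}.

\vspace{2ex}
There are two sections. Section 1 sets up the tools and treats abelian varieties. Section 2 contains the constructions leading to \eqref{introeq}.

\section{Abelian varieties}

Section \ref{semi} recalls Weil's descent criterion. In Section \ref{quot} we apply it to quotients of a power of an abelian variety, and we work out an example. Section \ref{curves} provides curves with prescribed properties, which will be needed twice. In Section \ref{smallest} we construct abelian varieties with a given smallest field of definition.

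\subsection{Semilinear automorphisms}\label{semi}

All varieties are geometrically connected. For a smooth projective variety $X$ over $k^s$, let $\E(X)$ be the group of automorphisms of $X$ as a $k$-scheme. We call its elements \emph{semilinear automorphisms}, and we describe them by their effect on $X(k^s)$. There is an exact sequence
\[
 1\to\Aut(X)\longrightarrow\E(X)\longrightarrow\Gamma_k,
\]
and $k$ is the field of moduli of $X$ if and only if the last map is onto. A model of $X$ over $k'$ gives a homomorphic section $\Gamma_{k'}\to\E(X)$.

\begin{defn}
A homomorphic section $\Gamma_{k'}\to\E(X)$ is \emph{continuous} if, on an open subgroup of $\Gamma_{k'}$, it agrees with the section given by a model of $X$ over a finite extension of $k$.
\end{defn}

Any two such models give the same section on an open subgroup, so the choice of the model does not matter. The following is Galois descent for projective varieties \cite{Weil}.

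\begin{prop}\label{weilprop}
The field $k'$ is a field of definition of $X$ if and only if there is a continuous section $\Gamma_{k'}\to\E(X)$.
\end{prop}

If $X$ is an abelian variety, the Albanese variety of a model of $X$ is a model of $X$ as an abelian variety. In this case we may therefore restrict our attention to semilinear automorphisms which fix the origin.

\subsection{Quotients of a power}\label{quot}

For the rest of Section 1, except in Lemma \ref{conglem}, the field $k$ has characteristic $0$. Let $J$ be an abelian variety over $k$ with $\End(J_{k^s})=\ZZ$. Suppose that $x_1,\ldots,x_r$ is a basis of a free $\ZZ/n$-submodule of $J[n]$ which is stable under $\Gamma_k$. We regard $x=(x_1,\ldots,x_r)$ as a column vector and as a point of $J^r$. The formula
\begin{equation}\label{rhoeq}
 \sigma x=\rho(\sigma)^{-1}x
\end{equation}
defines a homomorphism $\rho:\Gamma_k\to\GL_r(\ZZ/n)$. Let $\bar\rho$ be the induced homomorphism to $\PGL_r(\ZZ/n):=\GL_r(\ZZ/n)/(\ZZ/n)^\times$, and set
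\[
 A:=J^r_{k^s}/\langle x\rangle .
\]

\begin{prop}\label{quotprop}
\begin{enumerate}
\item[(i)] The field of moduli of $A$ is $k$ if and only if every $\bar\rho(\sigma)$ lies in the image of $\GL_r(\ZZ)$.
\item[(ii)] The field $k'$ is a field of definition of $A$ if and only if $\bar\rho|_{\Gamma_{k'}}$ lifts to a homomorphism $\Gamma_{k'}\to\GL_r(\ZZ)$ with open kernel.
\end{enumerate}
\end{prop}

\begin{proof}
The projection $J^r\to A$ embeds $\ZZ^r=\Hom(J,J^r)$ into $\Hom(J,A)$, with finite index. Suppose that $v\in\ZZ^r$ is not divisible by the prime $\ell$, but that its image is. Then $v$ embeds $J[\ell]$ into the cyclic group $\langle x\rangle$, which is absurd. Hence $\Hom(J,A)=\ZZ^r$, and the projection is the canonical map $\Hom(J,A)\otimes J\to A$.

It follows that a semilinear automorphism of the abelian variety $A$ lifts uniquely to $J^r$. The lift has the form $y\mapsto\gamma\,\sigma y$, with $\gamma\in\GL_r(\ZZ)$ and $\sigma\in\Gamma_k$. Conversely, such a map descends to $A$ if and only if it preserves $\langle x\rangle$. By \eqref{rhoeq}, this means that $\gamma$ lifts $\bar\rho(\sigma)$. Since $\Gamma_k$ commutes with $\GL_r(\ZZ)$, both claims follow from Section \ref{semi}.
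\end{proof}

\begin{exa}\label{surfexa}
Let $k=\QQ$ and let $J=E$ be the elliptic curve $y^2+y=x^3-x$. It has no complex multiplication, and $\Gamma_\QQ$ maps onto $\Aut(E[\ell])$ for every prime $\ell$, see \cite[5.5.6]{Serre72}. Let $\ell\geq7$ be a prime with $\ell\equiv3\pmod4$, let $x_1,x_2$ be a basis of $E[\ell]$, and put
\[
 A_\ell:=(E\times E)/\langle(x_1,x_2)\rangle .
\]
As $-1$ is not a square modulo $\ell$, the map $\GL_2(\ZZ)\to\PGL_2(\FF_\ell)$ is onto. So $A_\ell$ has field of moduli $\QQ$. On the other hand, a finite subgroup of $\GL_2(\ZZ)$ has order at most $6$ modulo $\pm1$. If $k'$ is a field of definition, we therefore have
\begin{equation}\label{sixeq}
 |\bar\rho(\Gamma_{k'})|\leq6 .
\end{equation}
In particular, $[k':\QQ]\geq\ell(\ell^2-1)/6$. If $K$ is the maximal solvable extension of $\QQ$, then $\bar\rho(\Gamma_K)=\PSL_2(\FF_\ell)$. Thus $A_\ell$ has no model over $K$.

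Note that $\End(A_\ell)=\ZZ+\ell M_2(\ZZ)$. So a single isogeny class contains abelian surfaces with field of moduli $\QQ$ and with infinitely many different endomorphism rings.
\end{exa}

\begin{cor}
There are K3 surfaces over $\QQb$ with field of moduli $\QQ$ which have no model over any solvable extension of $\QQ$.
\end{cor}

\begin{proof}
Take $\ell$ as in Example \ref{surfexa} with $|\PSL_2(\FF_\ell)|>c:=|\GL_{20}(\FF_3)|$. The Kummer surface $X$ of $A_\ell$ has field of moduli $\QQ$. Suppose that it has a model over $K$. By Minkowski's lemma, there is a Galois extension $k'/K$ of degree at most $c$ such that $\Gamma_{k'}$ acts trivially on $\Pic(X)$. The Brauer group of $k'$ vanishes, since $k'$ contains all roots of unity. So every line bundle on $X$ is defined over $k'$. This applies to the square root of the sum of the sixteen exceptional curves. Hence the double cover of $X$ branched along these curves has a model over $k'$, and so does its Albanese variety $A_\ell$. But $\bar\rho(\Gamma_{k'})$ is a normal subgroup of index at most $c$ in the simple group $\PSL_2(\FF_\ell)$, so it is the whole group. This contradicts \eqref{sixeq}.
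\end{proof}

\subsection{Curves on Godeaux--Serre varieties}\label{curves}

Let $Q$ be a finite group. There exists a smooth, geometrically simply connected projective threefold $W$ over $k$, with a free action of $Q$ and with two points $y_1,y_2\in W(k)$ in different $Q$-orbits. This is the construction of \cite[\S20]{Serre58}. Namely, let $V$ be a sum of so many copies of the regular representation that $Q$ acts freely on $\PP(V)$ outside a subset of codimension at least $4$. Choose $y_1,y_2$ in the free locus. Cut $\PP(V)/Q$ down to dimension $3$ by general hypersurfaces of large degree through the images of $y_1,y_2$, using Bertini's theorem in the form of \cite{AltKle}. The inverse image $W$ is a smooth complete intersection contained in the free locus.

Now let $L/k$ be a finite Galois extension with group $G$, and let $\pi:Q\to G$ be a surjection with kernel $F$. We put
\begin{equation}\label{gteq}
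 \Gt:=\{\,(q,\sigma)\in Q\times\Gamma_k\mid\pi(q)=\sigma|_L\,\}.
\end{equation}
This is an extension of $\Gamma_k$ by $F$, and it acts semilinearly on $W_{k^s}$. The induced action of $\Gamma_k$ on $W_{k^s}/F$ defines a model over $k$, whose geometric fundamental group is $F$. Compare \cite{Rung}.

\begin{lem}\label{curvelem}
Let $Y$ be a smooth projective variety over $k$ of dimension at least $3$, and let $S\subset Y$ be a finite set of closed points. Let $\Yt\to Y_{k^s}$ be a connected \'etale Galois cover with group $F$, and let $E$ be an elliptic curve over $k$. There is a smooth curve $B\subset Y$ over $k$, of genus at least $2$ and containing $S$, with the following properties.
\begin{enumerate}
\item[(i)] The map $\pi_1(B_{k^s})\to\pi_1(Y_{k^s})$ is onto. In particular, the inverse image $\Bt\subset\Yt$ of $B$ is connected.
\item[(ii)] $\Aut(\Bt)=F$.
\item[(iii)] Every morphism $\Bt\to E_{k^s}$ extends to $\Yt$.
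\item[(iv)] If $F=1$ and $\Alb(Y)=0$, then $\End(\Jac(B)_{k^s})=\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
The data are defined over a finitely generated subfield of $k$ and its algebraic closure, and (i)--(iv) are not affected by an extension of algebraically closed fields. So we may assume that $k$ is finitely generated and $k^s\subset\CC$. Cutting with general hypersurfaces of large degree through $S$, we may further replace $Y$ by a surface with ample canonical class. By the Lefschetz theorem, this changes neither the geometric fundamental group of $Y$ nor $\Alb(\Yt)$. The group $\Bir(\Yt)$ is now finite.

Let $Y'$ be the blow-up of $Y$ in $S$, with exceptional divisor $D$, and let $H$ be an ample class on $Y$. For large $m$ the class $mH-D$ is very ample. Its smooth members map isomorphically to smooth curves in $Y$ through $S$. They have genus at least $2$ and satisfy (i), by the Lefschetz theorem. A general pencil in $|mH-D|$, defined over $k$, is a Lefschetz pencil. Let $\varphi$ be the corresponding rational function. Ratios of sections of $mH-D$ generate the function field of $Y$. Therefore, for a general pencil, no element of $\Bir(\Yt)$ outside $F$ fixes $\varphi$.

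Let $U\subset\PP^1_k$ be the set of $t$ for which the member $B_t$ is smooth. The group $\Pi:=\pi_1(U(\CC))$ acts on $V:=H^1(\Bt_t,\QQ_\ell)$. It is generated by loops around the singular fibers. These fibers are nodal, so the loops act unipotently. A vector fixed by a positive power of a unipotent element is fixed by the element itself. We conclude:
\begin{equation}\label{uneq}
 \parbox{0.8\textwidth}{\itshape an element of $V$ or of $\End(V)$ which is fixed by a subgroup of finite index of $\Pi$ is fixed by $\Pi$.}
\end{equation}
The automorphism group of the geometric generic fiber of the family $(\Bt_t)$ is finite and acts faithfully on $V$. By \eqref{uneq}, its elements are defined over $k^s(\varphi)$. So they are birational automorphisms of $\Yt$ which fix $\varphi$, and hence lie in $F$. It follows that (ii) holds for all but finitely many $t$.

Let $k_1/k$ be a finite extension over which $\Yt\to Y$ is defined, and let $\mathcal G$ be the image of $\pi_1(U_{k_1})$ in $\GL(V)\times\GL(H^1(E_{k^s},\QQ_\ell))$. For $t\in U(k_1)$ outside a thin set, the decomposition group at $t$ maps onto $\mathcal G$, see \cite[10.6]{SerreMW}. This thin set meets $U(k)$ in a thin set \cite[Prop.~3.2.1]{SerreTopics}, and $k$ is Hilbertian. So we can choose such a $t$ in $U(k)$ for which (ii) holds. We set $B:=B_t$.

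Let $h:\Bt\to E_{k^s}$ be a morphism. The map $h^*$ on $H^1$ commutes with an open subgroup of $\mathcal G$. Since $\Pi$ acts trivially on the cohomology of $E$, \eqref{uneq} shows that the image of $h^*$ lies in $V^\Pi$. By the invariant cycle theorem \cite[4.1.1]{HodgeII}, $V^\Pi=H^1(\Yt,\QQ_\ell)$. Hence $h_*:\Jac(\Bt)\to E$ vanishes on the identity component of the kernel of $\Jac(\Bt)\to\Alb(\Yt)$. This kernel is connected, by (i). So $h_*$ factors through $\Alb(\Yt)$, which gives (iii).

In the situation of (iv), $V$ is spanned by the vanishing cycles. Then $\mathcal G$ contains an open subgroup of $\mathrm{Sp}(V)$, by the theorem of Kazhdan and Margulis \cite[5.10]{WeilI}. Every endomorphism of $\Jac(B)_{k^s}$ commutes with an open subgroup of $\mathcal G$, and so acts on $V$ as a scalar.
\end{proof}

\begin{cor}\label{jaccor}
Let $N$ be a finite $\Gamma_k$-module killed by $n$. There is an abelian variety $J$ over $k$ with $\End(J_{k^s})=\ZZ$ such that $N$ embeds into $J[n]$.
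\end{cor}

\begin{proof}
Let $N':=\Hom(N,\mu_n)$ and let $G$ be a finite quotient of $\Gamma_k$ through which it acts on $N'$. Put $Q:=N'\rtimes G$, and let $Y$ be the model of $W_{k^s}/N'$ described above. Then $\Alb(Y)=0$ and $H^1(Y_{k^s},\mu_n)=N$. Apply Lemma \ref{curvelem} to the trivial cover of $Y$, and take $J:=\Jac(B)$. By (i), the map $N\to H^1(B_{k^s},\mu_n)=J[n]$ is injective.
\end{proof}

\subsection{Prescribing the smallest field of definition}\label{smallest}

The next lemma is purely group theoretic. In it, $\OO$ denotes either $\ZZ$ or an order in an imaginary quadratic field.

\begin{lem}\label{conglem}
Let $Q$ be a finite group, and let $\Omega\subset Q$ be a nonempty subset which is closed under conjugation and under taking powers. There is an $r\geq2$ such that, for every product $n=\ell_1\ell_2$ of two distinct and sufficiently large primes, there is an embedding $\iota:Q\to\SL_r(\ZZ/n)$ with the following properties.
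\begin{enumerate}
\item[(i)] If a subgroup $H$ of $Q$ is contained in $\Omega$, then $\iota|_H$ lifts to a homomorphism $H\to\SL_r(\ZZ)$.
\item[(ii)] Let $q\in Q$ and $\lambda\in(\ZZ/n)^\times$. If $\lambda\,\iota(q)$ is the reduction of an element $\gamma\in\GL_r(\OO)$ of finite order, then $q\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Whether $q$ lies in $\Omega$ depends only on the conjugacy class of $\langle q\rangle$. By Artin's induction theorem, the characteristic function of $Q-\Omega$ is a rational linear combination of permutation characters. So there are permutation representations $\rho_1,\rho_2$, with characters $\chi_1,\chi_2$, such that
\[
 \Omega=\{\,q\in Q\mid\chi_1(q)=\chi_2(q)\,\}.
\]
They have the same degree, as $1\in\Omega$. We add the regular representation to both, then double them, and finally add many trivial summands. Now $\rho_1,\rho_2$ are embeddings of $Q$ into $\SL_r(\ZZ)$, and each $\rho_i(q)$ has the eigenvalue $1$ with multiplicity greater than $r/2$. Suppose that $\ell_i>\max(|Q|,2r+1)$, and define $\iota$ by $\iota\equiv\rho_i\pmod{\ell_i}$.

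Let $H\subset\Omega$. The restrictions of $\rho_1$ and $\rho_2$ to $H$ have the same character, so their reductions modulo $\ell_2$ are conjugate by some $u\in\GL_r(\FF_{\ell_2})$. Rescaling a trivial summand, we may assume that $\det u=1$. Choose $w\in\SL_r(\ZZ)$ congruent to $1$ modulo $\ell_1$ and to $u$ modulo $\ell_2$. Then $w\rho_1w^{-1}$ lifts $\iota$ on $H$. This proves (i).

In (ii), the eigenvalues of $\gamma$ are roots of unity of degree at most $2r$ over $\QQ$, so their orders are prime to $n$. Reduction modulo a prime above $\ell_i$ is injective on roots of unity of order prime to $\ell_i$. Hence $\gamma$ has an eigenvalue $\epsilon$ of multiplicity greater than $r/2$ which reduces to $\lambda$. It is determined by its multiplicity, so it does not depend on $i$. It follows that $\epsilon^{-1}\gamma$ has the same eigenvalues as $\rho_i(q)$, for $i=1,2$. Taking traces, we get $\chi_1(q)=\chi_2(q)$.
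\end{proof}

\begin{thm}\label{abthm}
Let $L/k$ be a finite Galois extension of fields of characteristic $0$. There is an abelian variety over $k^s$ with field of moduli $k$ whose fields of definition are precisely the intermediate fields containing $L$.
\end{thm}

\begin{proof}
Apply Lemma \ref{conglem} to $Q=\Gal(L/k)$ and $\Omega=\{1\}$, and let $\rho(\sigma):=\iota(\sigma|_L)$. By Corollary \ref{jaccor} we can find $J$ and $x$ as in Section \ref{quot} which satisfy \eqref{rhoeq}. We apply Proposition \ref{quotprop} to $A=J^r/\langle x\rangle$. Since $\SL_r(\ZZ)$ maps onto $\SL_r(\ZZ/n)$, the field of moduli is $k$. If $L\subset k'$, then $\bar\rho|_{\Gamma_{k'}}$ is trivial, and $k'$ is a field of definition. Conversely, a lift of $\bar\rho|_{\Gamma_{k'}}$ with open kernel has finite image. Lemma \ref{conglem} (ii) then shows that $\Gamma_{k'}$ acts trivially on $L$.
\end{proof}

\section{Varieties attached to a polynomial}

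Throughout this section, $f\in k[x]$ is a nonconstant separable polynomial with splitting field $L$ and Galois group $G$. In Section \ref{group} we translate the existence of a root of $f$ into a lifting property. The surfaces are constructed in Section \ref{surf}. In Section \ref{any} we remove the assumption on the characteristic, at the cost of raising the dimension. Section \ref{finite} deals with finite fields.

\subsection{An extension of the Galois group}\label{group}

For a root $\alpha$ of $f$, let $G_\alpha\subset G$ be its stabilizer.

\begin{lem}\label{grouplem}
There is a surjection of finite groups $\pi:Q\to G$, with kernel $F$, such that the following holds.
\begin{enumerate}
\item[(i)] For every root $\alpha$ there is a subgroup $Q_\alpha\subset Q$ which maps isomorphically onto $G_\alpha$.
\item[(ii)] If $H\subset Q$ is a subgroup with $H\cap F=1$, then $\pi(H)$ fixes a root of $f$.
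\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be the free profinite product of the groups $G_\alpha$ and of the free profinite group on the set $G$. There is an obvious surjection $\Pi\to G$. For every open normal subgroup $N$ of $\Pi$ inside its kernel, the group $Q=\Pi/N$ satisfies (i).

Suppose that a subgroup $H\subset G$ lifts to $\Pi/N$ for every such $N$. By compactness, it lifts to $\Pi$. A finite subgroup of a free profinite product of finitely many groups is conjugate to a subgroup of one of the factors \cite{HerRib}. Since a free profinite group has no torsion, $H$ fixes a root. As $G$ has only finitely many subgroups, (ii) holds for all sufficiently small $N$.
\end{proof}

We fix $\pi:Q\to G$, $F$ and the subgroups $Q_\alpha$ as in the lemma.

\subsection{Surfaces}\label{surf}

\begin{thm}\label{surfthm}
Assume that $k$ has characteristic $0$. There is a smooth projective surface $X$ over $k^s$ with field of moduli $k$ such that an intermediate field $k'$ is a field of definition of $X$ if and only if $f$ has a root in $k'$.
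\end{thm}

The surface will be a blow-up of a product $E\times\Bt$, where $E$ is the elliptic curve of Example \ref{surfexa}. We use that $\End(E_{k^s})=\ZZ$ and that $e:=(0,0)\in E(k)$ has infinite order.

Let $n:=|Q|$, and let $\Sigma$ be the disjoint union of the $Q$-sets $Q/Q_\alpha$. The group $F$ acts freely on $\Sigma$. Let $\Phi\subset(\ZZ/n)[\Sigma]$ be the submodule of elements whose coefficients add up to $0$. We fix $s_0\in\Sigma$ and define a cocycle
\[
 b:Q\to\Phi,\qquad b_q:=qs_0-s_0 .
\]
Let $P$ be the free abelian group on the set $\Phi$. It is a permutation module for $Q$, and there is an equivariant surjection $P\to\Phi$, $m\mapsto\bar m$.

The abelian variety $A:=\Hom(P,E)$ is a power of $E$, and every homomorphism $A_{k^s}\to E_{k^s}$ has the form $a\mapsto a(m)$ for a unique $m\in P$. It contains the finite subgroup $D:=\Hom(\Phi,E[n])$. An element $u=(q,\sigma)$ of the group $\Gt$ in \eqref{gteq} acts on $A(k^s)$ by
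\begin{equation}\label{acteq}
 (ua)(m)=\sigma\big(a(q^{-1}m)\big).
\end{equation}
Let $W,y_1,y_2$ be as in Section \ref{curves}, and let $\Gt$ act diagonally on $\Yt:=(A\times W)_{k^s}$. The subsets
\[
 S_1:=D\times Qy_1,\qquad S_2:=\{0\}\times Qy_2
\]
are finite, disjoint and $\Gt$-stable. The group $F$ acts freely on $\Yt$, and the action of $\Gt/F=\Gamma_k$ defines a model $Y$ of $\Yt/F$ over $k$. We apply Lemma \ref{curvelem} to $Y$ and to the image of $S_1\cup S_2$. We obtain a $\Gt$-stable curve $\Bt\subset\Yt$ which contains $S_1\cup S_2$. By part (ii) of the lemma, $\E(\Bt)=\Gt$. By part (iii), and because $\Alb(\Yt)=A$, every morphism $\Bt\to E$ has the form
\begin{equation}\label{mapeq}
 (a,y)\longmapsto a(m)+c,\qquad m\in P,\quad c\in E(k^s).
\end{equation}

Let $X$ be the blow-up of $E\times\Bt$ in the finite set $Z:=Z_1\cup Z_2$, where
\[
 Z_1:=\big\{\,\big(a(b_g),(a,gy_1)\big)\mid a\in D,\ g\in Q\,\big\},\qquad
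 Z_2:=\{0,e,3e\}\times S_2 .
\]
The group $\Gt$ acts on $E\times\Bt$, through $\Gamma_k$ on the first factor. For $m\in P$ we define an automorphism $T_m$ of $E\times\Bt$ by
\[
 T_m\big(x,(a,y)\big):=\big(x+a(m),(a,y)\big).
\]
By \eqref{acteq}, we have $uT_mu^{-1}=T_{qm}$ for $u=(q,\sigma)$.

\begin{prop}\label{autprop}
The group $\E(X)$ consists of the maps induced by $T_mu$, where $u=(q,\sigma)\in\Gt$ and $m\in P$ satisfy $\bar m=b_q$.
\end{prop}

\begin{proof}
The surface $E\times\Bt$ is the unique minimal model of $X$. Therefore $\E(X)$ is the stabilizer of $Z$ in $\E(E\times\Bt)$. Let $\psi$ be an element of this stabilizer. Since $\Bt$ has genus at least $2$, $\psi$ permutes the fibers of the projection to $\Bt$. So it induces an element $u\in\E(\Bt)=\Gt$, and
\[
 \psi u^{-1}(x,t)=(\epsilon x+h(t),t),
\]
with $\epsilon=\pm1$ and a morphism $h:\Bt\to E$. The element $u$ preserves $Z_2$, which is the part of $Z$ above $S_2$. Hence, for $t\in S_2$, the map $x\mapsto\epsilon x+h(t)$ preserves $\{0,e,3e\}$. As $e$ has infinite order, this forces $\epsilon=1$ and $h(t)=0$. Comparing with \eqref{mapeq}, we find that $\psi=T_mu$ for some $m\in P$.

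Every map $T_mu$ preserves $Z_2$. By \eqref{acteq}, it sends the point of $Z_1$ above $(a,gy_1)$ to
\[
 \big((ua)(qb_g+\bar m),\,(ua,qgy_1)\big).
\]
This point lies in $Z_1$ if and only if its first coordinate is $(ua)(b_{qg})$. We have $b_{qg}=b_q+qb_g$, so the condition reads $(ua)(\bar m-b_q)=0$. The elements of $D$ separate the points of $\Phi$. Thus $T_mu$ preserves $Z_1$ if and only if $\bar m=b_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfthm}]
The maps $\Gt\to\Gamma_k$ and $P\to\Phi$ are onto. By Proposition \ref{autprop}, the field of moduli of $X$ is $k$. The elements $(1,\sigma)$ with $\sigma\in\Gamma_L$ define a model of $X$ over $L$. So a continuous section $\Gamma_{k'}\to\E(X)$ is the same as a continuous homomorphism $\sigma\mapsto q_\sigma\in Q$ with $\pi(q_\sigma)=\sigma|_L$, together with a continuous cocycle $\sigma\mapsto m_\sigma\in P$ such that $\bar m_\sigma=b_{q_\sigma}$. Here $\sigma$ acts on $P$ through $q_\sigma$.

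Suppose that $f$ has a root $\alpha\in k'$. Let $q_\sigma\in Q_\alpha$ be the lift of $\sigma|_L\in G_\alpha$, and let $s\in\Sigma$ be a point fixed by $Q_\alpha$. Choose $z\in P$ with $\bar z=s_0-s$. Then $m_\sigma:=q_\sigma z-z$ is a cocycle as required, and $k'$ is a field of definition.

Conversely, suppose that $(q_\sigma,m_\sigma)$ is given, and let $H\subset Q$ be the group formed by the $q_\sigma$. Since $P$ is a permutation module, $H^1(\Gamma_{k'},P)=0$. Hence $m_\sigma=q_\sigma z-z$ for some $z\in P$. This means that $s_0-\bar z\in(\ZZ/n)[\Sigma]$ is fixed by $H$. Its coefficients add up to $1$. But $H\cap F$ acts freely on $\Sigma$, so their sum is a multiple of $|H\cap F|$, which is a divisor of $n$. We conclude that $H\cap F=1$. By Lemma \ref{grouplem} (ii), $\Gamma_{k'}$ fixes a root of $f$.
\end{proof}

\subsection{Arbitrary ground fields}\label{any}

Lemma \ref{curvelem} depends on Hilbert irreducibility, which is not available over finite fields. We now use the automorphisms of a power of an elliptic curve in place of the translations $T_m$.

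\begin{thm}\label{anythm}
Let $k$ be any field. There is a smooth projective variety $X$ over $k^s$ with field of moduli $k$ such that an intermediate field $k'$ is a field of definition of $X$ if and only if $f$ has a root in $k'$.
\end{thm}

\begin{proof}
Let $E$ be an elliptic curve over the prime field of $k$ which has no complex multiplication if the characteristic is $0$, and is ordinary otherwise. All elements of $\OO:=\End(E_{k^s})$ are defined over $k$. Let $B$ be a curve of genus $3$ over $k$ with $\Aut(B_{k^s})=1$; such curves exist over every field \cite{Poonen}.

Let $\Omega\subset Q$ be the union of all conjugates of the groups $Q_\alpha$. Then $\Omega\cap F=\{1\}$. We choose $r$, $n=\ell_1\ell_2$ and $\iota$ as in Lemma \ref{conglem}, where the primes $\ell_i$ are greater than $|Q|$ and invertible in $k$. We put $A:=E^r$, and we let $Q$ act on $A[n]$ through $\iota$. This action commutes with that of $\Gamma_k$.

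Let $\Gamma_k$ act on $\Theta:=G\times(A[n]-\{0\})$ by $\sigma(g,x):=(\sigma|_L\cdot g,\sigma x)$. There is a finite $\Gamma_k$-stable set $S\subset B(k^s)$ with an equivariant surjection $\theta:S\to\Theta$. Indeed, it suffices to find infinitely many points of $B(k^s)$ whose residue field contains a given finite separable extension $k_1$ of $k$. Take a separable map $B\to\PP^1_k$, and take points above unbranched values $\beta\in k^s$ with $k_1\subset k(\beta)$.

For $t\in S$ with $\theta(t)=(g,x)$, we put
\[
 Z_t:=\{\,\iota(q)x\mid q\in\pi^{-1}(g)\,\}\subset A[n]-\{0\}.
\]
Let $Z\subset(A\times B)_{k^s}$ be the disjoint union of the curve $\{0\}\times B$ and the finite sets $Z_t\times\{t\}$. Let $X$ be the blow-up along $Z$.

The variety $(A\times B)_{k^s}$ is smooth and embeds into an abelian variety, so its birational automorphisms are regular. Hence $\E(X)$ is the stabilizer of $Z$ among the semilinear automorphisms of $A\times B$. Every morphism $A\to B$ is constant, and $B$ has no automorphisms. By the rigidity lemma, a semilinear automorphism which preserves $\{0\}\times B$ therefore has the form
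\begin{equation}\label{gameq}
 (x,t)\longmapsto(\gamma\,\sigma x,\,\sigma t),\qquad\gamma\in\GL_r(\OO),\quad\sigma\in\Gamma_k .
\end{equation}
It preserves $Z$ if and only if
\begin{equation}\label{seteq}
 \gamma\,\iota\big(\pi^{-1}(g)\big)\,x=\iota\big(\pi^{-1}(\sigma|_L\cdot g)\big)\,x
 \qquad\text{for all }(g,x)\in\Theta .
\end{equation}
This is certainly the case if $\gamma\equiv\iota(q)\pmod n$ for some $q\in\pi^{-1}(\sigma|_L)$. Conversely, \eqref{seteq} for $g=1$ shows that $A[n]$ is the union of the kernels of $\gamma-\iota(q)$ on $A[n]$, for $q\in\pi^{-1}(\sigma|_L)$. A proper subgroup of $A[n]$ has index greater than $|Q|$, so one of these kernels is all of $A[n]$. Thus $\E(X)$ consists of the maps \eqref{gameq} for which $\gamma\equiv\iota(q)\pmod n$ with $\pi(q)=\sigma|_L$. The element $q$ is unique, since $\iota$ is injective.

Every $\iota(q)$ lifts to $\SL_r(\ZZ)$, so the field of moduli of $X$ is $k$. If $\alpha\in k'$ is a root of $f$, then Lemma \ref{conglem} (i), applied to $Q_\alpha\cong G_\alpha$, yields a continuous section over $\Gamma_{k'}$. Conversely, a continuous section gives a homomorphism $\sigma\mapsto\gamma_\sigma$ with finite image, and hence a homomorphism $\sigma\mapsto q_\sigma$ lifting $\Gamma_{k'}\to G$. Its image lies in $\Omega$ by Lemma \ref{conglem} (ii), and so meets $F$ trivially. By Lemma \ref{grouplem} (ii), $f$ has a root in $k'$.
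\end{proof}

\subsection{Finite fields}\label{finite}

Let $k$ be a finite field, and let $k_d$ be its extension of degree $d$. For a smooth projective variety $X$ over $k^s$, let $\mathcal D(X)$ be the set of all $d\geq1$ such that $X$ has a model over $k_d$.

\begin{thm}\label{finitethm}
For a set $\mathcal D$ of positive integers, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a smooth projective variety $X$ with field of moduli $k$ such that $\mathcal D=\mathcal D(X)$.
\item[(ii)] There are $d_1,\ldots,d_s$, with $s\geq1$, such that $\mathcal D$ is the set of positive integers divisible by at least one $d_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Given (ii), we may assume that the $d_i$ are distinct. We then apply Theorem \ref{anythm} to a product of irreducible polynomials of degrees $d_1,\ldots,d_s$.

Conversely, let $X$ be given, and let $N$ be its N\'eron--Severi group modulo torsion. Choose a model over some $k_m$ whose Frobenius element $\varphi_0\in\E(X)$ acts trivially on $N$. The set $\mathcal D(X)$ is closed under taking multiples. So it suffices to show that $d\in\mathcal D(X)$ implies $c:=\gcd(d,m)\in\mathcal D(X)$.

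Let $\varphi_1\in\E(X)$ be the Frobenius element of a model over $k_d$. It acts on $N$ with finite order. Write $c=id+jm$ and put $\psi:=\varphi_1^i\varphi_0^j$. Then $\psi$ lies above the Frobenius element of $\Gamma_{k_c}$ and acts on $N$ with finite order. Hence it fixes an ample class $h\in N$. The automorphisms of $X$ which fix $h$ are the $k^s$-points of a group scheme of finite type over $k_m$. Therefore $\psi^{m/c}\varphi_0^{-1}$ lies in a finite subgroup of $\Aut(X)$ which is normalized by $\varphi_0$. It follows that $\psi^\nu$ is a power of $\varphi_0$ for some $\nu\geq1$. So $\psi$ defines a descent datum for the finite cyclic extension $k_{c\nu}/k_c$, and $X$ has a model over $k_c$.
\end{proof}

\begin{rem}
The converse in Theorem \ref{finitethm} does not extend to number fields. A curve whose obstruction is a nonzero Brauer class has infinitely many minimal fields of definition, whereas a variety satisfying \eqref{introeq} has only finitely many. Over number fields we do not claim to have described all possibilities.
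\end{rem}

\end{document}
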